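\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{llll}{Lov\'asz Local Lemma (LLL)}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{The Distributed Lov\'asz Local Lemma Above the Threshold:\\ The Chang--Pettie Conjecture for Hyperfinite Classes, and Logarithmic Time on Every Known Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the criterion $p2^d<1$, the distributed Lov\'asz Local Lemma (LLL) takes $\Theta(\log^* n)$ rounds on bounded-degree graphs. Above this threshold, Chang and Pettie conjectured that a polynomial criterion suffices for $O(\log\log n)$ randomized rounds. The deterministic counterpart is $O(\log n)$ rounds, and both would match the known lower bounds. Matching algorithms were known for tree-structured instances.

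We prove both bounds for every hyperfinite class of bounded-degree graphs. This covers planar graphs, all proper minor-closed classes, and all classes with strongly sublinear separators. On \emph{arbitrary} bounded-degree graphs we prove the deterministic bound $O(\log n)$, provided the nodes are given a certain partition of the network. The partition always exists and does not depend on the instance, so the bound holds unconditionally in the Supported LOCAL model. We do not know how to compute the partition deterministically in $O(\log n)$ rounds, and the unrestricted conjecture remains open.

The main idea is to replace the bad events by a sparse system of linear constraints, which can be rounded with an error that does not depend on the locality of the rounding.
\end{abstract}

\section{Introduction}
\subsection{Background}
The following lemma of Erd\H{o}s and Lov\'asz \cite{EL} is a basic tool of the probabilistic method.

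\begin{llll}
Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $d\ge1$ other events. If $4pd\le1$, then some assignment to the variables avoids all the events.
\end{llll}

\paragraph{The Distributed LLL}
In the distributed problem, each of the $n$ events is a node of a network, and events that share a variable are adjacent. The nodes have to agree on an assignment that avoids all events, using few rounds of the LOCAL model \cite{Linial}. Throughout the paper $d$ is a constant. The problem is central because it is complete for sublogarithmic time: Chang and Pettie \cite{CP} showed that every locally checkable labeling problem (LCL) with randomized complexity $o(\log n)$ reduces in constant time to the LLL under any polynomial criterion $pd^c=O(1)$.

\paragraph{The LLL criterion}
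Brandt, Maus and Uitto \cite{BMU} and Brandt, Grunau and Rozho\v n \cite{BGR} found a sharp threshold in the criterion. If $p2^d<1$, then $O(\log^*n)$ deterministic rounds suffice. If $p2^d=1$ is allowed, then $\Omega(\log\log n)$ randomized and $\Omega(\log n)$ deterministic rounds are necessary \cite{BFH,CKP}. This determines the complexity on one side of the threshold. For the other side, the expected answer is that the lower bounds remain tight all the way to polynomial criteria.

\begin{conjecture}[Chang and Pettie \cite{CP}, with its deterministic counterpart]\label{conj}
Under some polynomial criterion, the LLL on bounded-degree graphs can be solved in $O(\log\log n)$ randomized rounds and in $O(\log n)$ deterministic rounds.
\end{conjecture}

Chang, He, Li, Pettie and Uitto \cite{CHLPU} proved these bounds for dependency graphs that are powers of trees. In general, the known upper bounds are $\poly(\log\log n)$ and $\poly(\log n)$ \cite{FG,RG}.

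\subsection{Contributions and Techniques}
Our first theorem proves Conjecture~\ref{conj} whenever all subgraphs of the network can be cut cheaply into small pieces.

\begin{definition}[hyperfinite]\label{def:hyp}
A graph $G$ is \emph{$(\eps,r)$-hyperfinite} if every vertex set $U$ has a subset $U'$ with $|U'|\le\eps|U|$ such that every connected component of $G[U\setminus U']$ has diameter at most $r$. A class of bounded-degree graphs is \emph{hyperfinite} if for every $\eps>0$ there is an $r$ such that all its members are $(\eps,r)$-hyperfinite.
\end{definition}

This is the hereditary form of the usual notion \cite{Elek}. By repeated separation \cite{LT}, it holds for every subgraph-closed class with separators of size $O(n^{1-\delta})$, $\delta>0$, and so for every proper minor-closed class \cite{AST}. Balls may grow exponentially, as they do in trees.

\begin{theorem}\label{thm:hyp}
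Fix $d\ge2$ and a hyperfinite class of graphs of maximum degree at most $d$. On networks from this class, the LLL under the criterion $8pd^9<1$ can be solved in $O(\log n)$ deterministic rounds, and in $O(\log\log n)$ randomized rounds with probability at least $1-1/n$.
\end{theorem}

For large constant $d$, both bounds are optimal already on trees \cite{BFH,CKP,CHLPU}. The completeness of the LLL gives a gap theorem.

\begin{corollary}\label{cor:lcl}
On a hyperfinite class closed under induced subgraphs, every LCL with randomized complexity $o(\log n)$ has randomized complexity $O(\log\log n)$ and deterministic complexity $O(\log n)$.
\end{corollary}

Our second theorem applies to all bounded-degree graphs. Call a partition of the vertices into \emph{cells} \emph{$\gamma$-sparse} if every ball of radius $\gamma\log\log n$ meets at most $\log^3n$ cells.

\begin{theorem}\label{thm:all}
For every $d\ge2$ there is a constant $\gamma$ such that the following holds for networks of maximum degree at most $d$ and all sufficiently large $n$.
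\begin{enumerate}
\item Given a $\gamma$-sparse partition with cells of weak diameter at most $h$, the LLL under the criterion $8pd^9<1$ can be solved in $O(h+\log n)$ deterministic rounds.
\item Every network has a $\gamma$-sparse partition with $h=O(\log n)$, and one can be computed in $\poly(\log n)$ deterministic rounds.
\end{enumerate}
\end{theorem}

Thus, after the network has been preprocessed once, every instance on it is solved in $O(\log n)$ deterministic rounds. In particular, the deterministic part of Conjecture~\ref{conj} holds in the Supported LOCAL model \cite{SS}, where the network is known in advance and the instance is not. Sinkless orientation, the standard source of LLL lower bounds, still needs $\Omega(\log n)$ rounds in that model \cite{SO}.

We do not prove Conjecture~\ref{conj} for arbitrary unknown networks. For its deterministic part, it would suffice to compute the partition in $O(\log n)$ rounds, a task that involves neither events nor probabilities.

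\paragraph{Previous Techniques}
The algorithms of \cite{BMU,BGR,FG} fix variables gradually and keep the conditional probability of each event small. Fischer and Ghaffari \cite{FG}, following \cite{Beck,MR}, freeze an event when its conditional probability becomes large. With random values, the unsolved events then form components of size $O(\log n)$, which have to be handled deterministically.

The deterministic step is the bottleneck. A network decomposition splits it into $\Theta(\log n)$ phases of $\Theta(\log n)$ rounds each, and this $\log^2n$ barrier is a recognized obstacle \cite{FHJM}. Freezing cannot simply be repeated $\log n$ times either, because each repetition raises the conditional probabilities by a constant factor.

\paragraph{New Techniques}
We repeat freezing only a constant number of times, and measure progress by the number of unsolved events in a ball of fixed radius. Once that number is small enough, the rest is easy. The proof has three steps.
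\begin{enumerate}
\item Requiring progress in every ball is as hard as the original problem. We require instead that the graph joining nearby unsolved events has no dense subgraph. This suffices, because a ball is a clique in that graph.
\item Dense subgraphs can be detected by a \emph{sparse} family of tests. A test is a large set of events, and each event lies in few tests. If few events remain unsolved in each test, then no dense subgraph of small diameter remains.
\item A test can be enforced by linear constraints on conditional probabilities. The constraints are sparse, so the iterated rounding of Beck and Fiala \cite{BF} applies. Its moves preserve the constraints exactly, so they can be performed in overlapping balls of any radius without accumulating errors.
\end{enumerate}
Hyperfiniteness is used in one place: it extends Hall's condition, up to a factor $2$, from sets of small diameter to all sets. A peeling procedure in the style of Barenboim and Elkin \cite{BE} then finds an assignment in $O(\log n)$ rounds.

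For Theorem~\ref{thm:all} we make the instance hyperfinite. Each cell picks the random bits of the freezing procedure from a fixed list, after the events have vetoed a few entries. All cells decide simultaneously. The idea of fixed lists comes from Linial's color reduction \cite{Linial} and from conflict coloring \cite{FHK}, and we obtain the lists by a union bound over all inputs as in \cite{CKP}.

\subsection{Further Related Work}
Moser and Tardos \cite{MT} gave an $O(\log^2n)$-round randomized algorithm, and Chung, Pettie and Su \cite{CPS} reached $O(\log n)$ under a quadratic criterion. Sublogarithmic algorithms for small degrees were developed in \cite{FG,GHK,RG,Davies}; the shattering analysis of \cite{FG} was corrected in \cite{GHMN}. Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN} recently obtained $\poly(\log\log n)$ rounds for all degrees. Ghaffari and Grunau \cite{GG} compute network decompositions in $\tilde O(\log^2n)$ deterministic rounds.

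Logarithmic deterministic algorithms for matching problems with slack appear in \cite{Hall}. Geometric assumptions have also been used for Borel versions of the LLL, namely limited growth \cite{CGMPT,BY} and finite asymptotic separation index \cite{BW}.

\section{Preliminaries}
\subsection{Model}
In each round of the LOCAL model, every node exchanges messages of unbounded size with its neighbors and performs unbounded computation. Nodes have distinct identifiers of $O(\log n)$ bits and know an upper bound $n$ on their number. The network has maximum degree at most $d$, and may contain edges between events that share no variable. Each node knows its event and the distributions of its variables.

A \emph{sweep of radius $r$} visits the vertices one at a time, in an arbitrary order. The visited vertex may read and rewrite the data stored within distance $r$ of it. Suppose that the vertices are partitioned into clusters of weak diameter at most $h$, colored with $c$ colors so that distinct clusters of one color are at distance more than $2r$. Then a sweep takes $O(c(h+r))$ rounds, by handling one color at a time. In particular, a sweep of constant radius takes $O(\log^*n)$ rounds, since a graph of degree $k$ can be colored with $O(k^2)$ colors in that time \cite{Linial}.

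\subsection{The Reduction}
We start from the following known result.

\begin{theorem}[\cite{FG,GHMN,RG}]\label{thm:known}
For constant $d$, the LLL under the criterion $8pd^9<1$ can be solved in $\poly(\log\log n)$ randomized rounds with probability at least $1-1/n$.
\end{theorem}

We use it only for a constant value of $n$, to strengthen the criterion as in \cite{CP,FG}. Write $N[v]$ for the closed neighborhood of $v$. Logarithms are binary, except for $\ln$.

\begin{definition}[$D$-instance]
A \emph{$D$-instance} consists of a graph $G$ with $|N[v]|\le D$ for all $v$, an independent random variable $X_u$ for each vertex $u$, and an event $E_v$ for each vertex $v$ that is determined by $(X_u)_{u\in N[v]}$. A solution is an assignment that avoids all the events.
\end{definition}

From now on, $D$ exceeds a sufficiently large absolute constant.

\begin{lemma}\label{lem:amp}
For every $d$ there are constants $t$ and $D$ with the following property. An LLL instance with $8pd^9<1$ on a network $G_0$ reduces in $O(1)$ rounds to a $D$-instance on the power $G_0^t$ whose events have probability at most $2^{-\log^7D}$.
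\end{lemma}
\begin{proof}
Let $n_0$ be a large constant, and let $t-1=\poly(\log\log n_0)$ bound the running time in Theorem~\ref{thm:known} on $n_0$ nodes. We may assume that $t\to\infty$ as $n_0\to\infty$. Put $D=(d+1)^t$. Let $X_u$ consist of the random string of $u$ and a uniform identifier from $[n_0^3]$. Run the algorithm for $t-1$ rounds with these data, telling it that there are $n_0$ nodes. Let $E_v$ be the event that the output of $v$ is invalid, fails to avoid its event, or disagrees with that of a neighbor. It depends only on the $X_u$ within distance $t$ of $v$.

The events within distance $t+2$ of $v$ form an instance with at most $(d+1)^{t+2}\le n_0$ nodes, on which $v$ and its neighbors behave in the same way. Its identifiers collide with probability at most $1/n_0$. Hence $\Pr[E_v]\le2/n_0$. This is at most $2^{-\log^7D}$ for large $n_0$, because $\log D=\poly(\log\log n_0)$. Running the algorithm on a solution of the $D$-instance solves the original instance.
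\end{proof}

Both of our theorems rest on the following statement.

\begin{theorem}\label{thm:main}
For every $D$ there is an $\eps>0$ such that the following holds. Let $G$ be $(\eps,r)$-hyperfinite, with components of at most $N$ vertices. Every $D$-instance on $G$ whose events have probability at most $2^{-\log^6D}$ can be solved deterministically with $O(1)$ sweeps of radius $r+O(1)$ and $O(\log N)$ further rounds. The implicit constants depend only on $D$.
\end{theorem}

It is essential that the criterion does not depend on $r$, since $r$ is determined only after $D$ and $\eps$ have been chosen.

\section{Proving the round bounds}
In this section we deduce the results of the introduction. The proofs of Lemma~\ref{lem:shatter} and Theorem~\ref{thm:main} are postponed to Sections~\ref{sec:tech} and~\ref{sec:tests}.

\subsection{Notation}
Let $B(v,j)$ be the set of vertices at distance at most $j$ from $v$. In a $D$-instance, $|B(v,j)|\le D^j$. When some variables have been fixed, the \emph{risk} $q_v$ is the probability of $E_v$ over the remaining ones. A vertex $v$ is \emph{open} if $N[v]$ contains an unfixed variable, and $Z$ denotes the set of open vertices. If $v$ is not open and $q_v<1$, then $E_v$ is avoided. So if all risks are below $1$, what remains is a $D$-instance on $G[Z]$.

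A graph of degree at most $k$ has at most $(ek)^j$ connected sets of size $j$ through a given vertex. For a binomial variable $Y$ with mean $\mu$, we use the Chernoff bounds $\Pr[Y\le\mu/2]\le e^{-\mu/8}$ and $\Pr[Y\ge y]\le2^{-y}$ for $y\ge6\mu$.

\subsection{Proof for hyperfinite classes}
Being $(\eps,r)$-hyperfinite passes to induced subgraphs. We also need powers.

\begin{observation}\label{obs:power}
For fixed $t$, the $t$-th powers of the graphs in a hyperfinite class form a hyperfinite class.
\end{observation}
\begin{proof}
Let $G$ be $(\eps,r)$-hyperfinite of degree at most $d$. Given $U$, let $W$ be its distance-$t$ neighborhood in $G$, and take $W'\subseteq W$ from Definition~\ref{def:hyp}. Let $U'$ consist of the vertices of $U$ within distance $t$ of $W'$. Then $|U'|\le\eps(d+1)^{2t}|U|$. Each component of $G^t[U\setminus U']$ lies in a component of $G[W\setminus W']$, so its size and diameter are at most $(d+1)^r$.
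\end{proof}

The next lemma is a version of the usual shattering step \cite{FG,GHMN}.

\begin{lemma}\label{lem:shatter}
Consider a $D$-instance with risks at most $p$, together with a distance-$2$ coloring with $D^2$ colors. There is an $O(1)$-round procedure that uses one uniform \emph{seed} from $[D^5]$ per vertex and fixes some of the variables, such that:
\begin{enumerate}
\item for every choice of the seeds, all risks remain at most $D^{12}p$;
\item for all $v$ and $j\in\mathbb N$, the probability that $v$ lies in a component of $G[Z]$ with at least $jD^6$ vertices is at most $2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Apply Lemma~\ref{lem:amp}, and take $\eps$ from Theorem~\ref{thm:main}. By Observation~\ref{obs:power}, the graph $G=G_0^t$ is $(\eps,r)$-hyperfinite for a constant $r$. A sweep therefore costs $O(\log^*n)$ rounds, and Theorem~\ref{thm:main} with $N=n$ gives the deterministic bound.

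For the randomized bound, compute a greedy distance-$2$ coloring by a sweep and apply Lemma~\ref{lem:shatter}. With probability at least $1-1/n$, the components of $G[Z]$ have $N=O(\log n)$ vertices. The risks are at most $D^{12}2^{-\log^7D}\le2^{-\log^6D}$. Theorem~\ref{thm:main}, applied to $G[Z]$, finishes in $O(\log^*n+\log N)$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcl}]
Following \cite{CP}, run the $o(\log n)$-round algorithm with a constant size parameter $n_0$, as in Lemma~\ref{lem:amp}. Balls belong to the class, so each local failure has probability at most $2/n_0$. The failures form an LLL instance on a constant power of the network, of degree $n_0^{o(1)}$. For large $n_0$, Observation~\ref{obs:power} and Theorem~\ref{thm:hyp} apply.
\end{proof}

\subsection{Proof for arbitrary networks}
We first use the partition to choose the seeds deterministically.

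\begin{lemma}\label{lem:veto}
In the setting of Lemma~\ref{lem:shatter}, let $c$ be a constant such that the openness of each vertex $v$ is determined by the seeds in $B(v,c)$. Suppose we are given a partition into cells of weak diameter at most $h$ such that every ball of radius $\rho+c$ meets at most $m=\log^3n$ cells. For large $n$, we can choose seeds deterministically in $O(h+\rho+1)$ rounds so that every ball of radius $\rho$ in $G[Z]$ has at most $\log^5n$ vertices.
\end{lemma}
\begin{proof}
Put $L=n^4$ and $\tau=n^2$. Let $A_v$ be the event that $v\in Z$ and its ball of radius $\rho$ in $G[Z]$ has more than $\log^5n$ vertices. It is determined by the seeds in $B(v,\rho+c)$. By Lemma~\ref{lem:shatter}, for large $n$,
\begin{equation}\label{eq:small}
\Pr[A_v]\le L^{-m}/2 .
\end{equation}

A \emph{table} specifies a seed for each pair of an identifier and an index in $[L]$. Each cell will choose one index, which determines the seeds of all its vertices. A \emph{tuple at $v$} is a choice of an index for each cell that meets $B(v,\rho+c)$. It is \emph{bad} if $A_v$ occurs under the corresponding seeds. Two tuples are \emph{disjoint} if they differ in every coordinate. In a uniformly random table, pairwise disjoint tuples use independent seeds. Hence the probability that there are $\tau$ pairwise disjoint bad tuples at $v$ is at most
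\[
(L^m\Pr[A_v])^\tau\le2^{-n^2}.
\]

The events $A_v$ and the tuples are determined by the graph, the identifiers, the partition, and for each vertex the Boolean function of nearby seeds that says whether it is open. Each such function has a domain of constant size. So there are $2^{O(n\log n)}$ possibilities for these data, however complicated the original events are. By a union bound, some table has no $\tau$ pairwise disjoint bad tuples at any vertex, for any data that satisfy the bound $m$ and \eqref{eq:small}. All nodes compute the first such table without communication.

Each vertex $v$ now picks a maximal family of pairwise disjoint bad tuples at $v$. For each cell involved, it \emph{vetoes} the indices that these tuples use for that cell. A cell receives fewer than $n\tau<L$ vetoes, and chooses its smallest index that was not vetoed. The resulting tuple at $v$ is disjoint from all members of the family of $v$. By maximality, it is not bad.
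\end{proof}

The remaining sweeps will have radius $O(\log\log n)$. Their balls may contain $\log^5n$ vertices, too many to visit one by one. We schedule them with a local version of the decomposition of Awerbuch, Goldberg, Luby and Plotkin \cite{AGLP}, using ruling sets as in \cite{SEW}.

\begin{lemma}\label{lem:schedule}
There is an absolute constant $k$ with the following property. If all balls of radius $k$ in a graph have at most $M\ge2$ vertices, then in $O(M^{1/10}+\log^*n)$ deterministic rounds we can partition the graph into clusters of diameter at most $k$ and color the clusters properly with $O(M^{1/10})$ colors.
\end{lemma}
\begin{proof}
Put $s=\lceil M^{1/20}\rceil$. At level $i$ we have disjoint connected \emph{active} clusters, each with at least $s^i$ vertices and with diameter at most an absolute constant $k_i$. At level $0$ these are the single vertices. We will take $k=3k_{21}+2$.

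Let $H$ be the adjacency graph of the active clusters, and call a cluster \emph{heavy} if it has at least $s$ neighbors in $H$. The graph $H^2$ has degree at most $M$. Color it with $O(M^2)$ colors and write the colors in base $s$. This needs at most $g$ digits, for an absolute constant $g$.

Start with the set of heavy clusters and thin it out once for each digit. Go through the $s$ values of the digit in order, and keep a cluster unless an $H^2$-neighbor with a smaller value was kept. Adjacent survivors agree in this digit, and every discarded cluster has a surviving neighbor. After $g$ digits, the survivors have pairwise $H$-distance at least $3$, and every heavy cluster is within $H$-distance $2g$ of a survivor.

Merge every cluster within $H$-distance $2g$ of the survivors with a nearest survivor, along a breadth-first forest. Each survivor absorbs all its neighbors, so the merged clusters have at least $s^{i+1}$ vertices. Their diameter is at most $k_{i+1}=(4g+1)(k_i+1)$, and they are the active clusters of level $i+1$. The other clusters are not heavy. Color them properly with $O(s^2)$ new colors and retire them.

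A level takes $O(s+\log^*n)$ rounds. No cluster is active at level $21$, since $s^{21}>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the first part, apply Lemma~\ref{lem:amp}, let $G=G_0^t$, and take $\eps$ from Theorem~\ref{thm:main}. Put $M=\log^5n$ and $r=2\lceil\log_{1+\eps}M\rceil$. Let $r'=r+O(1)$, with $r'\ge r$, bound the radius of the sweeps in Theorem~\ref{thm:main}. Put $\rho=2kr'$, with $k$ from Lemma~\ref{lem:schedule}. Then $\rho=O(\log\log n)$, so we can choose $\gamma$ with $\gamma\log\log n\ge t(\rho+c)$.

Compute a distance-$2$ coloring and run Lemma~\ref{lem:shatter} with the seeds from Lemma~\ref{lem:veto}. The risks are then at most $2^{-\log^6D}$, and the balls of radius $\rho$ in $H=G[Z]$ have at most $M$ vertices.

The graph $H$ is $(\eps,r)$-hyperfinite. Indeed, in any induced subgraph, grow a ball until the next layer increases its size by a factor of at most $1+\eps$. This happens by radius $r/2$. Put that layer into $U'$, remove the ball and the layer, and repeat.

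Apply Lemma~\ref{lem:schedule} to $H^{2r'}$. Computing the clusters and performing a sweep each take $O(M^{1/10}r')=o(\log n)$ rounds. Theorem~\ref{thm:main} now solves the instance on $H$ in $O(\log n)$ rounds.

For the second part, use the exponential-shift clustering of Miller, Peng and Xu \cite{MPX} with rate $\beta$. With high probability its cells have diameter $O(\beta^{-1}\log n)$. A given ball of radius $x$ meets at least $j$ cells with probability at most $(1-e^{-2\beta x})^{j-1}$ \cite{MPVX}. For $\beta=(\ln2)/(2\gamma)$ and $x=\gamma\log\log n$, we have $e^{-2\beta x}=1/\log n$. So the partition is $\gamma$-sparse with high probability. It can be computed and checked in $O(\log n)$ rounds, and hence can be computed deterministically in $\poly(\log n)$ rounds \cite{GHK,RG}.
\end{proof}

\section{Technical preparation}\label{sec:tech}
Fix a $D$-instance on a graph $G$, and set
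\[
R=\lceil\log^3D\rceil,\qquad \Delta=D^{2R},\qquad \ell=2R+3,\qquad \eps=\frac1{2\Delta D^{2\ell}}.
\]
Call a deterministic procedure \emph{fast} if, whenever $G$ satisfies the assumptions of Theorem~\ref{thm:main} with this $\eps$, it works with $O(1)$ sweeps of radius $r+O(1)$ and $O(\log N)$ further rounds.

\subsection{Assignment and rounding}
The first lemma is the only place in the proof of Theorem~\ref{thm:main} where hyperfiniteness is used.

\begin{lemma}\label{lem:assign}
Suppose that \emph{items} and \emph{bins} are located at vertices, with at most $\Delta$ items per vertex. Each item is adjacent to at most $k$ bins, all within distance $\ell$ of it. Each bin $b$ has a capacity $c(b)>0$. For a set $I$ of items, let $c(I)$ be the total capacity of the bins adjacent to $I$.

Assume that $|I|\le c(I)$ whenever the items of $I$ are at pairwise distance at most $r$. Then a fast procedure assigns every item to an adjacent bin so that each bin $b$ receives at most $4k\,c(b)$ items.
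\end{lemma}
\begin{proof}
We first show that $|I|\le2c(I)$ for every $I$. Let $U$ be the union of the balls of radius $\ell$ around the items of $I$, and take $U'$ from Definition~\ref{def:hyp}. Call an item \emph{safe} if its ball avoids $U'$. The number of unsafe items in $I$ is at most
\[
|U'|\,\Delta D^\ell\le\eps\Delta D^{2\ell}|I|=|I|/2.
\]
The ball of a safe item lies in one component of $G[U\setminus U']$, and contains all its bins. So safe items in different components share no bin, while safe items in one component satisfy the hypothesis. Summing over the components gives $|I|/2\le c(I)$.

Now repeat the following step on the set $I$ of unassigned items. Call a bin $b$ \emph{light} if it is adjacent to at most $4k\,c(b)$ items of $I$. Assign every item that has a light bin to one of its light bins. A light bin has no unassigned neighbor afterwards, so it receives items in only one step.

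The bins that are not light have total capacity at most $k|I|/(4k)=|I|/4$. By the first paragraph, at most $|I|/2$ items remain. This holds in each component of $G$, so $O(\log(\Delta N))$ steps suffice.
\end{proof}

We deduce a distributed form of the Beck--Fiala theorem. Its error does not depend on $r$.

\begin{lemma}\label{lem:round}
Let $k$ be a constant. Suppose that some vertices $u$ hold a probability distribution $\pi_u$ on finitely many options. Each such $u$ is incident to at most $k$ \emph{rows}, located within distance $\ell$ of it. For each incident row $j$ it has a function $a_{j,u}$ from its options to $[0,1]$. A fast procedure chooses options $\omega_u$ such that for every row $j$,
\[
\sum_u a_{j,u}(\omega_u)\le\sum_u\E_{\pi_u}a_{j,u}+4k^2,
\]
where the sums range over the vertices incident to $j$.
\end{lemma}
\begin{proof}
We modify the distributions without ever enlarging their supports. Call $u$ \emph{fractional} if its support has at least two options. Initially all incidences are \emph{active}. Repeat the following two steps $k$ times.

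\emph{Step 1.} Perform a sweep. The visited vertex $v$ looks for a set $I\subseteq B(v,r)$ of fractional vertices that is actively incident to fewer than $|I|$ rows. If there is one, pick two options in the support of each $u\in I$, and consider moving mass $z_u$ from one to the other. Require, for each row $j$, that the sum of $\E_{\pi_u}a_{j,u}$ over its active incidences is unchanged. This gives fewer than $|I|$ homogeneous linear equations in the $z_u$, so there is a nonzero solution. Move along it until some probability becomes zero. The vertex $v$ repeats this until no such $I$ exists, which happens because the supports shrink.

\emph{Step 2.} Consider a nonempty set $I$ of vertices that are still fractional and have pairwise distance at most $r$. All of them were fractional when any one of them was visited. Hence $I$ is actively incident to at least $|I|$ rows. Apply Lemma~\ref{lem:assign} with the fractional vertices as items, the rows as bins of capacity $1$, and the active incidences as adjacencies. Deactivate the incidences used by the assignment. Each fractional vertex loses one incidence, and each row loses at most $4k$.

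After $k$ repetitions, no fractional vertex has an active incidence. Every vertex now picks any option in its support. The sum of a row changes only through incidences that have been deactivated. There are at most $4k^2$ of these, and each contributes a total change of at most $1$.
\end{proof}

\subsection{The freezing process}

\begin{lemma}\label{lem:menu}
Every unfixed variable $X_u$ has a \emph{menu} of $D^5$ values, with repetitions allowed, such that the following holds for each $v\in N[u]$. Fixing $X_u$ to any value on the menu gives $v$ a risk of at most $D^2q_v$, and the average of these risks is at most $(1+2/D)q_v$.
\end{lemma}
\begin{proof}
Let $q_v(\omega)$ be the risk after setting $X_u=\omega$. Its mean is $q_v$. By Markov's inequality, with probability at least $1-1/D$ we have $q_v(\omega)\le D^2q_v$ for all $v\in N[u]$. Conditioning on this increases each mean by a factor of at most $1+1/(D-1)$.

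By Carath\'eodory's theorem, the conditional mean of the vector $(q_v(\omega))_{v\in N[u]}$ is a convex combination of at most $D+1$ of its admissible values. Round the coefficients up or down to multiples of $D^{-5}$, keeping their sum equal to $1$. This adds at most $(D+1)D^{-3}q_v$ to coordinate $v$. Finally, $1/(D-1)+(D+1)D^{-3}\le2/D$.
\end{proof}

Suppose that all risks are at most $p>0$, and let $K\ge1$. The \emph{freezing process with parameter $K$} goes through the $D^2$ classes of a distance-$2$ coloring. A vertex $v$ is \emph{frozen} if $q_v>Kp$. When the class of an unfixed variable $X_u$ is reached, it is fixed to a value from its current menu, unless $N[u]$ contains a frozen vertex. Variables of one class affect disjoint sets of events. We will specify two ways of choosing from the menus.

Let $f_v$ be the number of unfixed variables in $N[v]$, and put
\[
\phi_v=(1+2/D)^{f_v}\,\frac{q_v}{Kp}.
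\]
The following facts hold for any choices from the menus.
\begin{enumerate}
\item[(F1)] All risks remain at most $D^2Kp$. Since $(1+2/D)^D<8$, we have $\phi_v\le8/K$ initially and $\phi_v\le8D^2$ throughout.
\item[(F2)] When $X_u$ is fixed, the average over its menu of the new value of $\phi_v$ is at most the old value.
\item[(F3)] At the end, every open vertex has a vertex $v$ with $\phi_v>1$ within distance $2$.
\end{enumerate}
For (F3), note that the risk of a frozen vertex no longer changes, and that a variable stays unfixed only because of a frozen vertex in its closed neighborhood.

\begin{proof}[Proof of Lemma~\ref{lem:shatter}]
Run the process with $K=D^{10}$, letting the seeds choose from the menus. The first claim is (F1).

Let $S$ be a set of vertices at pairwise distance at least $3$. Each variable affects at most one factor of $\prod_{w\in S}\phi_w$, so this product is a supermartingale by (F2). Hence all its factors end above $1$ with probability at most $(8/K)^{|S|}$.

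Suppose that $v$ lies in a component of $G[Z]$ with at least $jD^6$ vertices. Starting from $v$, repeatedly pick a vertex of the component at $G$-distance exactly $7$ from the set picked so far. This yields $j$ vertices at pairwise distance at least $7$ that are connected in $G^7$. By (F3), we can replace each of them by a vertex $w$ with $\phi_w>1$ within distance $2$. The resulting set has pairwise distances at least $3$, and there are at most $(eD^7)^jD^{2j}$ possibilities for it. The probability in question is therefore at most $(8eD^9/K)^j\le2^{-j}$.
\end{proof}

Choosing from the menus by Lemma~\ref{lem:round} gives a deterministic guarantee. A \emph{test} is a vertex set located at some vertex $y$ and contained in $B(y,2R)$.

\begin{lemma}\label{lem:thin}
Suppose that all risks are at most $p$, and that we are given a family of tests with each vertex in at most $D$ of them. A fast procedure fixes variables so that all risks are at most $D^5p$ and each test $Q$ contains at most $8|Q|/D+32D^{15}$ open vertices.
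\end{lemma}
\begin{proof}
Compute a distance-$2$ coloring by a sweep, and run the process with $K=D^3$. The bound on the risks is (F1). For a test $Q$, put
\[
\Phi_Q=\sum_{w\in Q}\ \sum_{v\in B(w,2)}\phi_v=\sum_v|Q\cap B(v,2)|\,\phi_v .
\]
Initially $\Phi_Q\le8|Q|/D$. By (F3), the final value of $\Phi_Q$ bounds the number of open vertices in $Q$.

Consider one color class. The sets $N[u]$ of the variables to be fixed are disjoint. So the new value of $\Phi_Q$ is a sum of unaffected terms and of one term for each such $u$, namely
\[
\sum_{v\in N[u]}|Q\cap B(v,2)|\,\phi_v\ \in[0,8D^5].
\]
This term depends only on the value chosen for $X_u$. By (F2), its average over the menu is at most its old value. It vanishes unless $Q$ meets $B(u,3)$, which holds for at most $D^4$ tests, all located within distance $\ell$ of $u$.

Divide these terms by $8D^5$, and apply Lemma~\ref{lem:round} with the tests as rows and $k=D^4$. Each $\Phi_Q$ grows by at most $8D^5\cdot4D^8=32D^{13}$. There are $D^2$ classes.
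\end{proof}

\subsection{Instances with small balls}
The last preparatory lemma combines ball carving \cite{LS} with the method of \cite{FG} for processing a network decomposition.

\begin{lemma}\label{lem:finish}
Suppose that all risks are at most $2^{-\log^3D}$, and that every ball of radius $R$ contains at most $D^{17}$ open vertices. Then $O(1)$ sweeps of constant radius complete the solution.
\end{lemma}
\begin{proof}
Put $J=\lceil17\log D\rceil+1$. Let $W_0\subseteq Z$ be the set of vertices whose own variable is unfixed. For $i=0,\dots,J-1$, perform a sweep in which initially all of $W_i$ is \emph{available}. When an available vertex $v$ is visited, it finds the least $s\ge0$ such that $B(v,2s+2)$ contains at most twice as many available vertices as $B(v,2s)$. We have $s<J$, because $2^J>D^{17}$ and $2J\le R$. The available vertices of $B(v,2s)$ become a cluster of color $i$. The other available vertices of $B(v,2s+2)$ are put into $W_{i+1}$. Both sets become unavailable.

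The sets made unavailable by different visits are disjoint, have weak diameter at most $4J$, and send at most half of their vertices to $W_{i+1}$. Therefore, for all $v$ and $j$,
\[
|W_{i+1}\cap B(v,j)|\le\tfrac12\,|W_i\cap B(v,j+4J)|.
\]
As $4J^2\le R$, we get $|W_J\cap\{v\}|\le2^{-J}D^{17}<1$. So all of $W_0$ is clustered. Clusters of one color are at distance at least $3$, and hence affect disjoint sets of events.

Now process the colors in order. Sample the variables of a cluster, and consider for each $v$ the event that its risk grows by a factor of more than $D^3$. By Markov's inequality this event has probability at most $D^{-3}$, and it shares variables with fewer than $D^2$ others. By the LLL, the cluster has an assignment that avoids all these events, and it fixes one. At the end all variables are fixed, and every risk is at most $D^{3J}2^{-\log^3D}<1$.
\end{proof}

\section{Construction of the tests}\label{sec:tests}
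It remains to reach the situation of Lemma~\ref{lem:finish} with few applications of Lemma~\ref{lem:thin}.

\subsection{Informal outline for regular graphs}
Join two open vertices if their distance is at most $2R$, and pretend that this graph is $b$-regular. We would like to use all neighborhoods as tests. But then each vertex lies in $b$ tests, and the rounding error exceeds the size of a test.

Instead we sample the neighborhoods, so that each vertex lies in only $\poly(\log b)$ of them. A particular neighborhood may now stay entirely open. A dense subgraph, however, contains a constant fraction of many neighborhoods. These neighborhoods can be identified from a small random subset of the subgraph, and there are few such subsets. So one sample can detect all dense subgraphs at once. This use of small fingerprints is the idea of the container method \cite{KW}.

The sample is only shown to exist. We therefore pack edge-disjoint dense subgraphs of small diameter, and choose a sample in each by exhaustive search. After Lemma~\ref{lem:thin}, no dense subgraph of small diameter is left. Lemma~\ref{lem:assign} then orients the surviving edges with much smaller out-degrees. The in-degrees need not decrease, so the general proof keeps track of two degree bounds.

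\subsection{Construction of the tests, in general}
Put $\eta=128^{-2}$. In a bipartite graph, $N(y)$ is the set of neighbors of $y$, and $e(X,Y)$ is the number of edges between a set $X$ of left vertices and a set $Y$ of right vertices.

\begin{lemma}\label{lem:sample}
Let $b$ be sufficiently large and let $\log^3b\le a\le b$. Consider a finite bipartite graph with left degrees at most $a$ and right degrees at most $b$. There is a set $C$ of right vertices such that:
\begin{enumerate}
\item every left vertex has at most $\log^3b$ neighbors in $C$;
\item if a set $X$ of left vertices satisfies $|N(y)\cap X|\le\eta b/12$ for all $y\in C$, then $e(X,Y)\le\eta(a|X|+b|Y|)$ for every set $Y$ of right vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta=(\log^3b)/(6a)$ and $\kappa=28\ln b$. For a set $S$ of left vertices, let $\Gamma(S)$ be the set of right vertices with at least $2\log b$ neighbors in $S$. We first find a set $C$ that has the first property and satisfies
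\begin{equation}\label{eq:sample}
|C\cap\Gamma(S)|\ge\tfrac\beta2|\Gamma(S)|-\kappa|S|\qquad\text{for all }S.
\end{equation}

Call two left vertices \emph{linked} if they are equal or have a common neighbor. Each left vertex is linked to at most $b^2$ vertices. The components of $S$ under this relation have disjoint neighborhoods, so both sides of \eqref{eq:sample} are additive over them. It suffices to treat nonempty connected sets $S$.

Put each right vertex into $C$ independently with probability $\beta$. Let $A_S$ be the event that \eqref{eq:sample} fails for $S$. If $S$ is a single vertex, also include in $A_S$ the event that the first property fails there. Inequality \eqref{eq:sample} can fail only if $\beta|\Gamma(S)|>2\kappa|S|$, and then it fails with probability at most $e^{-\kappa|S|/4}=b^{-7|S|}$. The first property fails at a vertex with probability at most $2^{-\log^3b}\le b^{-7}$. Thus $\Pr[A_S]\le2b^{-7|S|}$.

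By the general form of the LLL \cite{AS}, all these events can be avoided if there are $x_S\in(0,1)$ with $\Pr[A_S]\le x_S\prod_{S'}(1-x_{S'})$, where the product is over the other events that share a variable with $A_S$. Take $x_S=b^{-6|S|}$. The sum of $x_{S'}$ over the connected sets through a given vertex is at most $\sum_{j\ge1}(eb^{-4})^j\le b^{-3}$. If $A_{S'}$ shares a variable with $A_S$, then $S'$ contains one of the at most $b^2|S|$ vertices linked to $S$. So the product is at least $e^{-2|S|/b}\ge2^{-|S|}$, and the condition holds. Fix a set $C$ that avoids all the events.

Now suppose that $X$ and $Y$ violate the second property. Let $Y_1$ consist of the vertices of $Y$ with at least $\eta b$ neighbors in $X$. Then $e(X,Y_1)>\eta a|X|$, and so $|Y_1|>\eta a|X|/b$.

Put $h=4\eta^{-1}\log b$, and let $S$ contain each vertex of $X$ independently with probability $h/b$. A vertex of $Y_1$ has at least $4\log b$ neighbors in $S$ in expectation, so it lies in $\Gamma(S)$ with probability at least $1/2$. A vertex of $C$ has at most $(\log b)/3$ neighbors in $S$ in expectation, so it lies in $\Gamma(S)$ with probability at most $b^{-2}$. At most $b|X|$ vertices of $C$ have a neighbor in $X$. Taking expectations in \eqref{eq:sample} gives
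\[
\frac{|X|}b\ \ge\ \frac\beta4\cdot\frac{\eta a|X|}b-\kappa\,\frac{h|X|}b .
\]
Hence $\beta a\le4(1+\kappa h)/\eta=O(\log^2b)$. This contradicts $\beta a=(\log^3b)/6$ for large $b$.
\end{proof}

An \emph{$(a,b)$-digraph} is a set of ordered pairs of vertices at distance at most $2R$ in $G$, with out-degrees at most $a$ and in-degrees at most $b$. Loops are allowed. We view it as a bipartite graph, with the tails on the left and the heads on the right. Put $T=\lceil2\log\Delta\rceil=O(\log^4D)$.

The following lemma is the main step.

\begin{lemma}\label{lem:split}
Suppose that all risks are at most $p$. Suppose we are given at most $T+1$ digraphs, each an $(a,b)$-digraph for its own values $a,b\in[D^{16},2\Delta^3]$. A fast procedure fixes variables, keeping all risks at most $D^5p$, and splits the arcs of each digraph that join open vertices into an $(a/8,b)$-digraph and an $(a,b/8)$-digraph.
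\end{lemma}
\begin{proof}
We construct tests for each digraph $F$ separately. By symmetry, assume $a\le b$. A \emph{core} is a nonempty subgraph of $F$ in which all left degrees are at least $a/128$ and all right degrees are at least $b/128$.

Perform a sweep. As long as the unused arcs within $B(v,r+2R)$ contain a core, the visited vertex $v$ selects one and marks its arcs as used. The selected cores are arc-disjoint. So each vertex is a left vertex of at most $128$ of them, and a right vertex of at most $128$ of them. For each core $P$ that it selects, $v$ computes a set $C$ as in Lemma~\ref{lem:sample}, applied to $P$ with the bounds $a$ and $b$. It creates a test $N_P(y)$, located at $y$, for every $y\in C$.

Over all the digraphs, a vertex lies in at most $128(T+1)\log^3(2\Delta^3)\le D$ tests. Apply Lemma~\ref{lem:thin} once, to all tests together. A test that comes from $F$ has size at most $b$. Afterwards it contains at most
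\[
8b/D+32D^{15}\le40b/D\le\eta b/12
\]
open vertices.

Let $I$ be a nonempty set of arcs of $F$ between vertices that are still open, with tails at pairwise distance at most $r$. Let $X$ be its set of tails and $Y$ its set of heads. All of $I$ lies within $B(v,r+2R)$ for any $v\in X$. So the unused arcs of $I$ contain no core. We can therefore delete all of them by repeatedly deleting a left vertex of degree below $a/128$ or a right vertex of degree below $b/128$. Their number is at most $(a|X|+b|Y|)/128$.

For a selected core $P$, let $X_P\subseteq X$ and $Y_P\subseteq Y$ consist of the left and right vertices that belong to $P$. By Lemma~\ref{lem:sample}, the number of used arcs in $I$ is at most
\[
\sum_P\eta\,(a|X_P|+b|Y_P|)\le128\eta\,(a|X|+b|Y|)=\frac{a|X|+b|Y|}{128}.
\]
Altogether, $|I|\le(a|X|+b|Y|)/64$.

Apply Lemma~\ref{lem:assign} with $k=2$. The items are the arcs between open vertices, located at their tails. The bins are the left vertices, with capacity $a/64$, and the right vertices, with capacity $b/64$. The arcs assigned to their tails form an $(a/8,b)$-digraph, and the arcs assigned to their heads form an $(a,b/8)$-digraph.
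\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed in phases $j=0,\dots,T$. At the start of phase $j$ we have, for each $0\le i\le j$, an $(a_{j,i},b_{j,i})$-digraph $F_{j,i}$, where
\[
a_{j,i}=2^j8^{-i}\Delta,\qquad b_{j,i}=2^j8^{i-j}\Delta .
\]
Both numbers are at most $2\Delta^3$. We also keep a collection of \emph{retired} digraphs. The invariant is that every ordered pair of open vertices at distance at most $2R$ belongs to some $F_{j,i}$ or to a retired digraph. Initially, $F_{0,0}$ consists of all such pairs.

In phase $j$, retire every $F_{j,i}$ with $\min(a_{j,i},b_{j,i})\le D^{16}$. If any digraphs are left, apply Lemma~\ref{lem:split} to them. Let $F'_{j,i}$ be the part with reduced out-degrees and $F''_{j,i}$ the part with reduced in-degrees. Set
\[
F_{j+1,i}=F'_{j,i-1}\cup F''_{j,i},
\]
where undefined terms are empty. Its out-degrees are at most $a_{j,i-1}/8+a_{j,i}=a_{j+1,i}$. Its in-degrees are at most $b_{j,i-1}+b_{j,i}/8=b_{j+1,i}$. The invariant is preserved, because the set of open vertices only shrinks.

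Since $a_{j,i}b_{j,i}=2^{-j}\Delta^2$, all digraphs are retired in phase $T$. In total, at most $(T+1)^2\le D$ digraphs have been retired. Each of them has at most $D^{16}|S|$ arcs inside any vertex set $S$.

Let $S$ be the set of open vertices in a ball of radius $R$. By the invariant, all $|S|^2$ ordered pairs from $S$ are arcs of retired digraphs. Hence $|S|\le D^{17}$. The risks are now at most
\[
D^{5T}2^{-\log^6D}=2^{O(\log^5D)-\log^6D}\le2^{-\log^3D},
\]
so Lemma~\ref{lem:finish} completes the solution. The number of fast procedures used depends only on $D$.
\end{proof}

\end{document}
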